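# Playing Optimally with Positional Strategies in Concurrent Games with Arbitrary Payoffs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-player zero-sum concurrent stochastic games on finite graphs. At each state the players interact through a game form. A game form is *safe* for a payoff function if both players have positional optimal strategies whenever it is the only non-trivial interaction of the game. Safe game forms are known to remain safe when assembled, for parity objectives and their special cases.

We prove this for every bounded Borel payoff function for which pure positional strategies are optimal in Markov decision processes, for both players. Neither prefix-independence nor continuity is assumed. For each such payoff, the safe game forms are therefore the largest class of local interactions that guarantees positional optimal strategies.

For mean-payoff games, we prove the same transfer for each player separately, with a decidable local condition. We also show that it fails for almost-optimal strategies.

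## 1 Introduction

**Stochastic concurrent games.** In a concurrent game, two players, A and B, move a token on a finite graph. Each state carries a table. Player A picks a row and Player B picks a column, simultaneously and possibly at random. The selected cell determines a lottery over a color and a next state. Player A maximizes the expectation of a function of the infinite sequence of colors, and Player B minimizes it. A table whose cells are read as variables is a *game form*. Figure 1 shows a game form and a game that uses it twice.

$$
\mathcal F=\begin{bmatrix}o_1&o_2\\ o_2&o_3\end{bmatrix}
\qquad\qquad
q^+:\begin{bmatrix}q^+&q^-\\ q^-&\top\end{bmatrix}
\qquad
q^-:\begin{bmatrix}q^-&q^+\\ q^+&\bot\end{bmatrix}
$$

*Figure 1. A game form and a mean-payoff game built from it. The states $\top,\bot$ are absorbing. The reward is $+1$ at $q^+$ and $\top$, and $-1$ at $q^-$ and $\bot$.*

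**Positional strategies and local interactions.** A strategy is *positional* if it depends only on the current state. Turn-based games are well understood in this respect. Gimbert and Zielonka [13, 14] showed that if pure positional strategies are optimal in all one-player games, then they are optimal in all turn-based two-player games. This does not extend to concurrent games: in the Big Match [3], one player has no optimal strategy and needs memory to play almost-optimally.

Bordais, Bouyer and Le Roux proposed to recover positional strategies by restricting the game forms. A game form is tested alone, with a Markov chain around it. One then hopes that the game forms that pass the test can be combined freely. They proved this *local-to-global transfer* for reachability [6], for Büchi and co-Büchi objectives [7], and for parity objectives [8]. Each proof is built around the objective at hand.

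The transfer is not automatic. The game form of Figure 1, used alone in a mean-payoff game, always gives both players positional almost-optimal strategies. Yet in the game of Figure 1 neither player has them (Proposition 23).

**The contributions of this work.** We show that, for optimal strategies, the transfer does not depend on the objective.

1. We prove the transfer for every bounded Borel payoff function that satisfies the one-player hypothesis of Gimbert and Zielonka (Theorem 5). Besides parity objectives, this covers mean-payoff, lim sup and priority mean-payoff functions, among others. The hypothesis cannot be weakened to randomized positional strategies (Remark 6).
2. For mean-payoff games, we prove the transfer for each player separately, with the rewards counted as part of the local interaction (Theorem 20). If a player has no positional optimal strategy, then some state already shows this defect on its own. The local condition is decidable (Proposition 21), and classical families of well-behaved games can be mixed state by state (Corollary 22).
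3. For mean-payoff games, the transfer fails for almost-optimal strategies (Proposition 23). For Büchi games it holds [7].

The closest earlier result is [8], which is the parity case of Theorem 5 with the tests put in a normal form. The induction on states, and the device of remembering the last choice made at one state, come from [13, 14]. Corollary 10 is a variant of the results of [14] and [5], and we use it as a tool. The comparison with turn-based games in Section 5.3 is close in spirit to the finitely maximizable game forms of [4]. Comparing discounted values to first order, as in Appendix D, goes back to Kohlberg [16]. The game of Figure 1 is essentially an example of Bewley and Kohlberg [2]. The main new step is the dichotomy of Section 5, which lets us replace a whole game by Markov chains.

## 2 Game Forms

We write $\mathcal D(X)$ for the set of distributions on a finite set $X$. For $\ell\in\mathbb R^X$ and $z\in\mathcal D(X)$, we let $\ell(z):=\sum_o z_o\,\ell(o)$.

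**Definition 1 (Game form).** A *game form* is a tuple $\mathcal F=\langle A,B,O,\varrho\rangle$, where $A,B,O$ are non-empty finite sets and $\varrho:A\times B\to\mathcal D(O)$. The elements of $A$ and $B$ are the *actions* of the two players, and those of $O$ are the *outcomes*. The game form is *trivial* if $|A|=|B|=1$, and *one-player* if $|A|=1$ or $|B|=1$.

We extend $\varrho$ bilinearly to mixed actions $x\in\mathcal D(A)$ and $y\in\mathcal D(B)$. For $\ell\in\mathbb R^O$, the value of the corresponding matrix game is $\mathrm{val}_{\mathcal F}(\ell):=\max_x\min_y\ell(\varrho(x,y))$.

**Definition 2 (Determinacy and tightness).** The game form $\mathcal F$ is *determined for* $H\subseteq\mathcal D(O)$ if one of the following holds:

- some $x\in\mathcal D(A)$ satisfies $\varrho(x,b)\in H$ for all $b\in B$;
- some $y\in\mathcal D(B)$ satisfies $\varrho(a,y)\notin H$ for all $a\in A$.

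It is *tight* if, for every function $g:\mathcal D(O)\to\mathbb R$, the matrix $\big(g(\varrho(a,b))\big)_{a,b}$ has a saddle point in pure actions.

One-player game forms are tight.

## 3 Concurrent Stochastic Games

We fix a finite set $C$ of colors and a bounded Borel *payoff function* $f:C^\omega\to\mathbb R$. Finiteness of $C$ is no restriction, since an arena uses finitely many colors.

**Definition 3 (Arena).** An *arena* consists of a finite set $Q$ of states, a game form $\mathcal F_q=\langle A_q,B_q,O_q,\varrho_q\rangle$ for each $q\in Q$, and a distribution $d_q(o)\in\mathcal D(C\times Q)$ for each $o\in O_q$.

At state $q$, the players choose $a$ and $b$, and an outcome $o$ is drawn from $\varrho_q(a,b)$. A color and a next state are then drawn from $d_q(o)$. A *strategy* maps each history of states, actions, outcomes and colors to a mixed action. It is *positional* if it depends only on the current state, and *pure* if it never randomizes.

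A strategy of Player A *guarantees* $w\in\mathbb R^Q$ if, from every state $s$ and against every strategy of Player B, the expectation of $f$ is at least $w(s)$. The definition for Player B is dual. If both players can guarantee the same $w$, then $w$ is the *value*, and the strategies that guarantee it are *optimal*. An arena is *positionally determined* if both players have positional optimal strategies.

An arena in which one of the players has a single action at every state is a *Markov decision process* (MDP). We assume throughout:

> **(H)** In every MDP, whichever player has the choices, there is a pure positional optimal strategy.

This holds for discounted, mean-payoff, parity, lim sup and priority mean-payoff functions [10, 12, 15].

**Definition 4 (Safe game form).** A *test arena* for $\mathcal F$ is an arena in which one state carries $\mathcal F$ and all other states carry trivial game forms. The game form $\mathcal F$ is *safe* if all its test arenas are positionally determined.

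By (H), one-player game forms are safe. Here is our main result.

**Theorem 5.** *Assume (H). Every arena whose game forms are all safe is positionally determined.*

The converse is immediate: if $\mathcal F$ is not safe, some arena built from $\mathcal F$ and trivial game forms is not positionally determined.

**Remark 6.** The word "pure" cannot be removed from (H). For Muller objectives, randomized positional strategies are optimal in MDPs [9], so one-player game forms are safe. Now let the players alternate, Player B emitting $1$ or $2$ and Player A emitting $1'$ or $2'$. Player A wins if, for each $i$, the color $i'$ occurs infinitely often exactly when $i$ does. She wins surely by copying, but each of her positional strategies has value $0$.

We will use strategies with a simple kind of memory. Given a state $q$, a *switching strategy* always plays the same mixed action at $q$. Elsewhere it follows one of finitely many positional strategies, its *modes*. A fixed mode is used until the first visit to $q$. After each visit, the mode used until the next visit is a function of the step just played at $q$.

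**Lemma 7.** *Against a switching strategy, the opponent has a response that is best from every state, always plays the same pure action at $q$, and is pure and positional within each mode.*

*Proof.* Take one copy of $Q\setminus\{q\}$ per mode and a single copy of $q$. Absorb the fixed mixed actions into the game forms, and record the actions in the outcomes. The result is an MDP in which the opponent has the same strategies as before. Apply (H). ∎

In particular, every positional strategy has a pure positional best response.

## 4 Reducing Optimality to a Single Local Interaction

In this section and the next, we fix an arena $\mathcal G$ and a state $q$, called the *root*. We write $O:=O_q$ and $\varrho:=\varrho_q$.

The payoff may depend on what happened before $q$ is reached, so we average over prefixes. Every arena with root $q$ is tacitly given one more trivial state. That state emits a uniformly random color, and then either loops or moves to $q$, with probability $1/2$ each. The *rooted payoff* is the expected payoff when the play starts at this state or at $q$, with probability $1/2$ each. Optimal strategies and best responses are also optimal and best for the rooted payoff.

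In other words, the rooted payoff puts in front of the play an independent random word $u$, whose law has full support in $C^*$. For a finite Markov chain $M$ with colored transitions and an initial state, we let $\varphi(M):=\mathbb E[f(u\cdot M)]$. If $f$ is prefix-independent, the word $u$ can be ignored.

**Lemma 8 (Proof in Appendix A).** *If $\varphi(M)\ge\varphi(M')$, then $\mathbb E[f(w\cdot M)]\ge\mathbb E[f(w\cdot M')]$ for every $w\in C^*$.*

We simplify $\mathcal G$ at the root in two ways.

- For $x\in\mathcal D(A_q)$, the arena $\mathcal G[x]$ carries at $q$ the one-player game form $b\mapsto\varrho(x,b)$.
- For $z\in\mathcal D(O)$, the arena $\mathcal G[z]$ carries at $q$ the trivial game form with distribution $z$. We write $h(z)$ for its rooted value.

To play well at $q$, it suffices to play a saddle point for $h$.

**Proposition 9 (Proof in Appendix A).** *Assume that all arenas $\mathcal G[z]$ are positionally determined. Let $x,y$ be mixed actions such that, for all $a$ and $b$,*
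$$h(\varrho(a,y))\le h(\varrho(x,y))\le h(\varrho(x,b)).\tag{1}$$
*Then $\mathcal G$ has a value. Every positional optimal strategy of Player A in $\mathcal G[x]$, completed with $x$ at $q$, is optimal in $\mathcal G$.*

The *size* of an arena is the number of pairs (state, player) such that the player has at least two actions at the state. If Player A has at least two actions at $q$, then $\mathcal G[x]$ and $\mathcal G[z]$ are smaller than $\mathcal G$.

**Corollary 10.** *If all game forms of an arena are tight, both players have pure positional optimal strategies.*

*Proof.* We argue by induction on the size. MDPs are covered by (H). Otherwise, take as root a state where Player A has at least two actions. Tightness gives pure $x,y$ satisfying (1). The induction hypothesis and Proposition 9 then give her a pure positional optimal strategy. The argument for Player B is symmetric, with a root where he has at least two actions. ∎

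## 5 Assembling Safe Game Forms

To prove Theorem 5 we need a saddle point for $h$. Safety provides saddle points only when the root is surrounded by Markov chains. So we look for Markov chains that imitate the rest of $\mathcal G$.

### 5.1 Excursions

An *excursion* is a finite Markov chain with colored transitions, an initial transition and a terminal state. It need not terminate. Let $\mathcal N_0$ be the set of formal finite convex combinations of excursions. We add a symbol $\omega_o$ for each $o\in O$, standing for the rest of $\mathcal G$ entered through $o$. Let $\mathcal N$ be the set of formal finite convex combinations of excursions and symbols.

For $\xi\in\mathcal N$, the arena $\mathcal G[\xi]$ carries at $q$ a trivial game form that draws a component of $\xi$. If $\omega_o$ is drawn, the play continues according to $d_q(o)$. If an excursion is drawn, it is run with its terminal state identified with $q$. We identify $z\in\mathcal D(O)$ with $\sum_o z_o\omega_o$.

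In Sections 5.1 to 5.3, we assume that **all arenas $\mathcal G[\xi]$ are positionally determined**, and we write $h(\xi)$ for the rooted value. We also fix an interval $J$ of the form $[t,\infty)$ or $(t,\infty)$. We call $\xi$ *positive* if $h(\xi)\in J$, and *negative* otherwise. A non-zero combination with non-negative coefficients has the sign of its normalization.

A finite family $(E_o)_{o\in O'}$ in $\mathcal N$ *induces* the set of all $z\in\mathcal D(O')$ such that $\sum_o z_oE_o$ is positive. Our goal is to show that
$$H:=\{z\in\mathcal D(O)\mid h(z)\in J\}$$
is induced by a family in $\mathcal N_0$. The next lemma explains why.

**Lemma 11.** *A safe game form with outcome set $O'$ is determined for every set induced by a family $(E_o)_{o\in O'}$ in $\mathcal N_0$.*

*Proof.* Consider the test arena in which the outcome $o$ starts $E_o$. If the outcome distribution at the root is constantly $z$, the rooted payoff is $h(\sum_o z_oE_o)$. Take positional optimal strategies $x$ and $y$. If the rooted value lies in $J$, then $x$ witnesses determinacy. Otherwise $y$ does. ∎

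Each $\omega_o$ can be approached by excursions from both sides. Informally, $L_o$ below contains the excursions that Player A can secure from $o$, and $U_o$ those that Player B can secure.

**Lemma 12 (Proof in Appendix B).** *There are non-empty sets $L_o,U_o\subseteq\mathcal N_0$, for $o\in O$, such that for all $\xi\in\mathcal N$:*

1. *$\xi$ is positive if and only if replacing each $\omega_o$ by a suitable element of $L_o$ gives a positive combination;*
2. *$\xi$ is negative if and only if replacing each $\omega_o$ by a suitable element of $U_o$ gives a negative combination.*

*The positive elements of $\mathcal N$ form a convex set, and so do the negative ones. If both players have pure positional optimal strategies in every $\mathcal G[\xi]$, then $H$ is induced by a family in $\mathcal N_0$.*

### 5.2 When no lexicographic order can be expressed

We would like an excursion lying between $L_o$ and $U_o$, but there may be none. Suppose that excursions are compared lexicographically according to two accumulated rewards. Then nothing lies above all the pairs $(0,n)$ and below all the pairs $(1/n,0)$. We show that lexicographic orders are the only obstacle.

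**Definition 13 (Richness).** A convex set $\mathcal M\subseteq\mathcal N$ is *rich* if, for every finite set $O'$ and all $\ell,\ell'\in\mathbb R^{O'}$, some family in $\mathcal M$ induces a set $H'$ such that
$$\{z\mid(\ell(z),\ell'(z))>_{\rm lex}(0,0)\}\ \subseteq\ H'\ \subseteq\ \{z\mid(\ell(z),\ell'(z))\ge_{\rm lex}(0,0)\}.$$

**Lemma 14 (Proof in Appendix B).** *Let $\mathcal M\subseteq\mathcal N$ be convex and not rich, and let $\mathcal C$ be the cone it generates, including $0$. Let $\omega\in\mathcal N$, and let $L,U\subseteq\mathcal M$ be non-empty. Assume that for all $\kappa\in\mathcal C$:*

- *$\kappa+\omega$ is positive if and only if $\kappa+\lambda$ is positive for some $\lambda\in L$;*
- *$\kappa+\omega$ is negative if and only if $\kappa+\mu$ is negative for some $\mu\in U$.*

*Then, for every finitely generated cone $K\subseteq\mathcal C$, there is $\nu\in\mathcal M$ such that $\kappa+\nu$ and $\kappa+\omega$ have the same sign for all $\kappa\in K$.*

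**Proposition 15.** *If $\mathcal N_0$ is not rich, then $H$ is induced by a family in $\mathcal N_0$.*

*Proof.* Write $O=\{1,\dots,m\}$, and let $\mathcal N_k$ be the convex hull of $\mathcal N_0\cup\{\omega_1,\dots,\omega_k\}$. We show by induction on $k$ that every set induced by a family in $\mathcal N_k$ is induced by a family in $\mathcal N_0$. The case $k=m$ gives the result.

The claim for $k-1$ implies that $\mathcal N_{k-1}$ is not rich. By Lemma 12, the hypotheses of Lemma 14 hold for $\mathcal M=\mathcal N_{k-1}$, $\omega=\omega_k$, $L=L_k$ and $U=U_k$. Given a family in $\mathcal N_k$, let $K$ be generated by $\omega_1,\dots,\omega_{k-1}$ and the finitely many excursions occurring in the family. Let $\nu$ be given by Lemma 14.

Every convex combination of members of the family has the form $\kappa+c\,\omega_k$ with $\kappa\in K$ and $c\ge0$. It keeps its sign when $\omega_k$ is replaced by $\nu$. This replacement therefore gives a family in $\mathcal N_{k-1}$ that induces the same set. ∎

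### 5.3 When lexicographic orders can be expressed

If $\mathcal N_0$ is rich, the tests are very demanding. A game form that passes them has the same values as a turn-based interaction.

**Lemma 16 (Proof in Appendix C).** *Assume that $\mathcal N_0$ is rich, and let $\mathcal F$ be a safe game form with outcome set $O'$. There are non-empty finite sets $Z_1,\dots,Z_n\subseteq\mathcal D(O')$ such that, for all $\ell\in\mathbb R^{O'}$,*
$$\mathrm{val}_{\mathcal F}(\ell)=\max_{i}\min_{z\in Z_i}\ell(z).$$

**Proposition 17.** *If $\mathcal N_0$ is rich and all game forms of $\mathcal G$ are safe, then $H$ is induced by a family in $\mathcal N_0$.*

*Proof.* Consider a state other than $q$, with game form $\mathcal F=\langle A,B,O',\varrho'\rangle$, and take $Z_1,\dots,Z_n$ from Lemma 16. Define $\widehat{\mathcal F}$ as follows: Player A picks $i$, Player B picks $(z_1,\dots,z_n)\in\prod_iZ_i$, and the outcome is drawn from $z_i$. This game form is tight. Let $\widehat{\mathcal G}$ be the arena obtained by making this replacement at every state other than $q$, and let $\widehat h$ be its rooted value function.

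By Corollary 10 and the last assertion of Lemma 12, the set $\{z\mid\widehat h(z)\in J\}$ is induced by a family in $\mathcal N_0$. It remains to show that $\widehat h=h$ on $\mathcal D(O)$.

Let $x$ be a mixed action of Player A in $\mathcal F$, and let $(z_1,\dots,z_n)$ be an action of Player B in $\widehat{\mathcal F}$. For every $\ell$,
$$\min_b\ell(\varrho'(x,b))\le\mathrm{val}_{\mathcal F}(\ell)\le\max_i\ell(z_i).$$
So the polytopes $\mathrm{conv}\{\varrho'(x,b)\}_b$ and $\mathrm{conv}\{z_i\}_i$ cannot be strictly separated, and they meet.

Now take a positional optimal strategy $\sigma$ of Player A in $\mathcal G[z]$, and a pure positional optimal strategy $\widehat\tau$ of Player B in $\widehat{\mathcal G}[z]$. Choose a common point of the two polytopes at every state. The resulting Markov chain $M$ arises from $\sigma$ against some positional strategy, and also from $\widehat\tau$ against some positional strategy. Hence $h(z)\le\varphi(M)\le\widehat h(z)$.

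Symmetrically, $\min_{z'\in Z_i}\ell(z')\le\mathrm{val}_{\mathcal F}(\ell)\le\max_a\ell(\varrho'(a,y))$ for all $i$, $y$ and $\ell$. So $\mathrm{conv}\,Z_i$ meets $\mathrm{conv}\{\varrho'(a,y)\}_a$, and the same argument gives $\widehat h(z)\le h(z)$. ∎

### 5.4 Proof of Theorem 5

We argue by induction on the size of $\mathcal G$. MDPs are covered by (H). Otherwise, by symmetry, it suffices to show that $\mathcal G$ has a value and that Player A has a positional optimal strategy. Take as root a state $q$ where she has at least two actions.

The arenas $\mathcal G[\xi]$ and $\mathcal G[x]$ are smaller than $\mathcal G$ and have safe game forms, so they are positionally determined. By Propositions 15 and 17 and Lemma 11, the game form $\mathcal F_q$ is determined for $\{h\ge t\}$ and for $\{h>t\}$, for every real $t$. The convexity in Lemma 12, applied to all intervals $J$, gives
$$\min_b h(\varrho(x,b))\le h(\varrho(x,y))\le\max_a h(\varrho(a,y))\qquad\text{for all }x,y.\tag{2}$$

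Let $t:=\sup_x\min_b h(\varrho(x,b))$. By (2), no $y$ satisfies $h(\varrho(a,y))<t$ for all $a$. So some $x$ satisfies $h(\varrho(x,b))\ge t$ for all $b$. By the definition of $t$, no $x$ satisfies $h(\varrho(x,b))>t$ for all $b$. So some $y$ satisfies $h(\varrho(a,y))\le t$ for all $a$. By (2) we have $h(\varrho(x,y))=t$, so (1) holds. Proposition 9 concludes the proof. ∎

As an application, the result of [7] on two-variable game forms extends to all payoff functions satisfying (H).

**Corollary 18.** *An arena in which every game form is one-player, or has at most two outcomes, is positionally determined.*

*Proof.* Consider a test arena for a game form with two outcomes, rooted at the state carrying it. By the convexity in Lemma 12, $h$ is a monotone function of the probability of the first outcome. Minimax strategies for this probability, or for its negative, satisfy (1). By (H) and Proposition 9, applied to each player, the game form is safe. Now apply Theorem 5. ∎

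## 6 Playing (Almost-)Optimally in Mean-Payoff Games

In this section the colors are real rewards $r_1,r_2,\dots$, and the payoff is $\liminf_n\frac1n\sum_{k\le n}r_k$. These games have a value [17], so we can ask about one player at a time.

### 6.1 Game forms ensuring optimal strategies for one player

Classical families of mean-payoff games constrain the transitions and leave the rewards arbitrary. To cover them, we make the rewards part of the local interaction.

**Definition 19 (Rewarded game form).** A *rewarded game form* is a game form together with a table $r:A\times B\to\mathbb R$. In a mean-payoff game, each state carries a rewarded game form. The actions $a,b$ earn $r(a,b)$, and each outcome leads to a distribution over the states.

A rewarded game form is *A-safe* if Player A has a positional optimal strategy in every game of the following shape. One state carries the given rewarded game form. Every other state is trivial, has an arbitrary reward, and either is absorbing or returns at once to the first state.

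**Theorem 20 (Proof in Appendix D).** *If all rewarded game forms of a mean-payoff game are A-safe, then Player A has a positional optimal strategy.*

The condition is again necessary, by definition. Nothing is assumed about Player B, who may need infinite memory.

**Proposition 21.** *It is decidable whether a rewarded game form with rational entries is A-safe.*

*Proof.* By averaging, a game of the above shape is described by three reals per outcome: the probability of absorption, the mean absorbing reward, and the mean reward earned while returning. Its discounted values and the mean payoffs of its positional profiles are semialgebraic in these parameters. So is its value, which is the limit of the discounted values. By Lemma 7, A-safety is thus a first-order sentence over the reals. ∎

**Corollary 22.** *Player A has a positional optimal strategy in every mean-payoff game in which each state satisfies at least one of the following conditions, whatever the rewards:*

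1. *$\varrho(a,b)=\varrho_1(a)+\varrho_2(b)$ for some non-negative vectors $\varrho_1(a)$ and $\varrho_2(b)$;*
2. *the support of $\varrho(a,b)$ does not depend on $a$.*

*Proof.* We check A-safety. In the first case, the games of Definition 19 have additive transitions. In such games both players have positional optimal strategies [11].

In the second case, fix $b$. Whether $(x,b)$ can lead to absorption does not depend on $x$. So the discounted payoff of $(x,b)$ converges to its mean payoff uniformly in $x$, and this limit is continuous in $x$. Any limit point of discounted optimal mixed actions therefore guarantees the limit of the discounted values, which is the value. ∎

The first condition covers the states of turn-based, single-controller and switching-control games [10].

### 6.2 The transfer fails for almost-optimal strategies

We return to the setting of Section 3. A strategy is *$\varepsilon$-optimal* if it guarantees the value up to $\varepsilon$.

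**Proposition 23 (Proof in Appendix D).** *Let $\mathcal F$ be the game form of Figure 1. In every mean-payoff test arena for $\mathcal F$, both players have positional $\varepsilon$-optimal strategies for all $\varepsilon>0$. In the game of Figure 1, neither player has a positional $\varepsilon$-optimal strategy for any $\varepsilon<1$.*

## 7 Conclusion

Table 1 summarizes when game forms that behave well alone also behave well together.

| Payoff | Positional strategies required | Transfer |
|---|---|---|
| Reachability, Büchi, co-Büchi | optimal, one player | holds [6, 7] |
| Büchi | almost-optimal, one player | holds [7] |
| Parity | optimal, both players | holds [8] |
| Any payoff satisfying (H) | optimal, both players | holds (Theorem 5) |
| Mean payoff | optimal, one player | holds (Theorem 20) |
| Mean payoff | almost-optimal, one or both players | fails (Proposition 23) |

*Table 1. Local-to-global transfers.*

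Theorem 5 treats both players together. We have not proved a one-player version for arbitrary payoff functions. The proof of Theorem 20 uses discounted values, and we do not know what should replace them in general.

# Technical appendix

## A Proofs from Section 4

**Proof of Lemma 8.** Let $w,w'\in C^*$. Consider the MDP with a single choice, between starting $M$ and starting $M'$, and with two paths spelling $w$ and $w'$ that lead to this choice. By (H), one pure choice is optimal after both words. So no two words rank $M$ and $M'$ in strictly opposite ways.

If some word strictly favored $M'$, every word would therefore weakly favor $M'$. As the law of $u$ has full support, we would get $\varphi(M)<\varphi(M')$. ∎

**Proof of Proposition 9.** Let $z^*:=\varrho(x,y)$. Let $w$ be the value of $\mathcal G[z^*]$, and let $\sigma^*,\tau^*$ be positional optimal strategies in it. Let $M^*$ be the Markov chain they generate from $q$, so that $\varphi(M^*)=h(z^*)$. For each $b$, let $\sigma_b$ be a positional optimal strategy of Player A in $\mathcal G[\varrho(x,b)]$.

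In $\mathcal G[x]$, let Player A follow $\sigma^*$ until the first visit to $q$. Whenever Player B plays $b$ at $q$, she follows $\sigma_b$ until the next visit. By Lemma 7, Player B has a best response of the following form. He follows a positional strategy $\tau_0$ until the first visit to $q$. He then always plays the same $b$ at $q$, and follows a positional strategy $\tau_1$ elsewhere.

From the first visit on, the play is the Markov chain $M$ generated by $\sigma_b,\tau_1$ in $\mathcal G[\varrho(x,b)]$. By (1),
$$\varphi(M)\ge h(\varrho(x,b))\ge h(z^*)=\varphi(M^*).$$
By Lemma 8, replacing $M$ by $M^*$ does not increase the expected payoff, whichever word was produced before $q$. After this replacement, the play is that of $\sigma^*$ in $\mathcal G[z^*]$ against "$\tau_0$ until $q$, then $\tau^*$". From a state $s$, its expected payoff is at least $w(s)$. So Player A guarantees $w$ in $\mathcal G[x]$, and likewise in $\mathcal G$.

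Symmetrically, Player B guarantees $w$ in $\mathcal G$ by playing $y$ at $q$ and switching on the action of Player A. So $w$ is the value of $\mathcal G$.

Finally, a positional optimal strategy in $\mathcal G[x]$ guarantees $w$ there. Once completed with $x$, it has a pure positional best response in $\mathcal G$, and this response is also available in $\mathcal G[x]$. So it guarantees $w$ in $\mathcal G$. ∎

## B Proofs from Sections 5.1 and 5.2

### B.1 Compatible orders

Let $V$ be the real vector space freely generated by the excursions, or by the excursions and the symbols. Let $P$ and $N$ be the sets of positive and negative combinations in $V$, and suppose that both are convex.

Then $P\cup(-N)\cup(P-N)$ is closed under addition and positive scaling, and does not contain $0$. By Zorn's lemma it lies in a maximal set $T$ with these properties, and maximality gives $V=T\cup(-T)\cup\{0\}$. Declaring the elements of $T$ to be $>0$ makes $V$ a totally ordered vector space with $N<0<P$. We call such an order *compatible*.

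We write $\xi\ll\xi'$ if $n|\xi|<|\xi'|$ for all integers $n$. For non-zero $\xi,\xi'$, we write $\xi\asymp\xi'$ if neither is $\ll$ the other. The equivalence classes of $\asymp$ are the *Archimedean classes*, and $\ll$ orders them totally. We use three standard facts.

- For $\xi'\ne0$, the set $\{\xi\mid\xi\ll\xi'\}$ is a subspace.
- If $\xi\asymp\xi'$ and they have opposite signs, then $\xi+c\xi'\ll\xi$ for some real $c>0$.
- A finite-dimensional subspace meets finitely many Archimedean classes.

### B.2 Proof of Lemma 12

We start with $\mathcal N_0$. Given $\xi,\xi'\in\mathcal N_0$, let one player choose between them at $q$. A constant mixed choice produces a convex combination of $\xi$ and $\xi'$, and by (H) some pure choice is optimal. Applying this to each player shows that $h$ of the combination lies between $h(\xi)$ and $h(\xi')$. So both signs are convex on $\mathcal N_0$, and we fix a compatible order on its span.

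For positional strategies $\sigma,\tau$ on $Q\setminus\{q\}$, let $\omega_o[\sigma,\tau]$ be the excursion that starts with $d_q(o)$, follows $\sigma$ and $\tau$, and terminates at $q$. Let $\lambda_o(\sigma)$ be the least of the excursions $\omega_o[\sigma,\tau]$, where $\tau$ ranges over the finitely many pure positional strategies. Let $L_o$ be the set of all $\lambda_o(\sigma)$. Define $U_o$ dually.

Suppose that $\xi$ is positive, and let $\sigma$ be a positional optimal strategy in $\mathcal G[\xi]$. Whenever $\omega_o$ is drawn, Player B may follow a strategy attaining $\lambda_o(\sigma)$ until the next visit to $q$. The resulting rooted payoff is at least $h(\xi)$. So replacing each $\omega_o$ by $\lambda_o(\sigma)$ gives a positive combination.

Conversely, suppose that replacing each $\omega_o$ by $\lambda_o(\sigma_o)$ gives a positive combination. Let Player A switch to $\sigma_o$ whenever $\omega_o$ is drawn. By Lemma 7, a best response of Player B follows a pure positional $\tau_o$ in that mode. The resulting Markov chain is obtained by replacing each $\omega_o$ by $\omega_o[\sigma_o,\tau_o]\ge\lambda_o(\sigma_o)$, so it is positive. Hence $h(\xi)\in J$. This proves item 1, and item 2 is dual.

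If $\xi$ and $\xi'$ are positive, take for each $o$ the larger of their two witnesses in $L_o$. These choices witness that every convex combination of $\xi$ and $\xi'$ is positive. The negative case is dual.

Finally, suppose that pure optimal strategies always exist. Then item 1 remains true when $L_o$ is restricted to the finitely many $\lambda_o(\sigma)$ with $\sigma$ pure. The family formed by the maxima of these finite sets induces $H$. ∎

### B.3 Proof of Lemma 14

By Lemma 12, we may fix a compatible order on the span of $\mathcal N$. Let $m(\xi)$ denote the sum of the coefficients of $\xi$. Every non-zero element of $\mathcal C$ has $m(\xi)>0$.

**Claim.** *There are no $\xi_1,\xi_2,\xi_3\in\mathcal C$ such that $\xi_1+\xi_2\ll\xi_1$, and such that $\xi_3\asymp\xi_1+\xi_2$ with the opposite sign.*

Suppose that there are. Choose $c>0$ with $\xi_1+\xi_2+c\xi_3\ll\xi_3$, and let $\zeta$ be the normalization of this sum. Then $\zeta\ll\xi_3\ll\xi_1$. Given $\ell,\ell'\in\mathbb R^{O'}$ and a small real $\eta>0$, set
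$$E_o:=\zeta+\eta\,\ell(o)\,\mathrm{sgn}(\xi_1)\big(\xi_1-m(\xi_1)\zeta\big)+\eta\,\ell'(o)\,\mathrm{sgn}(\xi_3)\big(\xi_3-m(\xi_3)\zeta\big).$$
For small $\eta$, this is a non-negative combination of $\xi_1,\xi_2,\xi_3$ with $m(E_o)=1$, so $E_o\in\mathcal M$. Moreover, $\sum_oz_oE_o$ equals $\eta\,\ell(z)|\xi_1|+\eta\,\ell'(z)|\xi_3|$ plus a real multiple of $\zeta$. Its sign is thus the lexicographic sign of $(\ell(z),\ell'(z))$ whenever this pair is non-zero. So $\mathcal M$ is rich, a contradiction. This proves the claim.

Call $\nu\in\mathcal M$ a *substitute* if it satisfies the conclusion of the lemma.

**Step 1: easy cases.** For $\lambda\in L$, the inequality $\kappa+\lambda>0$ implies $\kappa+\omega>0$. If $\lambda\ge\omega$, the converse holds too, and $\lambda$ is a substitute. The same goes for any $\mu\in U$ with $\mu\le\omega$. So we assume that $L<\omega<U$. If all elements of $K+\omega$ are negative, any $\lambda\in L$ is a substitute. If all are positive, any $\mu\in U$ is. So we assume that both signs occur.

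**Step 2: a criterion.** Choose $\kappa^+,\kappa^-\in K$ with $\kappa^++\omega>0>\kappa^-+\omega$, each of least Archimedean class among the elements of $K+\omega$ with its sign. The two classes differ. Otherwise some convex combination would lie in $K+\omega$ and have a smaller class than both. The hypotheses and the claim are invariant under reversing the order and exchanging $L$ with $U$. So we may assume that
$$\kappa^++\omega\ll\beta:=|\kappa^-+\omega|.$$

Let $K_0:=\{\kappa\in K\mid\kappa+\omega\ll\beta\}$. By the choice of $\kappa^-$, we have $\kappa+\omega>0$ on $K_0$. The set $K_0$ is the non-empty intersection of $K$ with an affine subspace, so it is a polyhedron. Write $K_0=\mathrm{conv}(Z)+\mathrm{cone}(R)$, where $Z\subseteq K_0$ and $R\subseteq K$ are finite. Let $\kappa_0:=\min Z$ and $\delta:=\min(R\cup\{0\})\le0$.

An element $\nu\in\mathcal M$ is a substitute as soon as
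$$\nu-\omega\ll\beta\qquad\text{and}\qquad\kappa_0+\nu>n|\delta|\ \text{ for all }n\ge0.\tag{3}$$
Indeed, the first condition preserves signs on $K\setminus K_0$, and the second gives $\kappa+\nu>0$ on $K_0$. Since $\kappa_0+n\delta\in K_0$, the second condition holds for every $\nu\ge\omega$.

**Step 3: the lower level.** As $\kappa_0+\delta+\omega>0$, there is $\lambda\in L$ with $\gamma:=\kappa_0+\lambda>|\delta|$. We have $0<\omega-\lambda<\kappa_0+\omega\ll\beta$, and $\gamma\ll\beta$. If $\delta\ll\gamma$, then $\lambda$ satisfies (3). So we assume that $\gamma\asymp\delta$, with $\delta<0<\gamma$.

By the claim applied to $(\lambda,\kappa_0,\delta)$, we do not have $\gamma\ll\lambda$. So $|\lambda|$ and $|\kappa_0|$ are bounded by a multiple of $|\delta|$. In particular $\lambda\ll\beta$, and hence $\omega\ll\beta$. By (3), an element $\nu\in\mathcal M$ with $\nu\ll\beta$ is now a substitute in each of two cases:
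$$\text{(a) }\ \nu\ge\omega,\qquad\qquad\text{(b) }\ \nu>0\text{ and }\delta\ll\nu.$$

**Step 4: the upper level.** Since $\omega\ll\beta$, the element $\kappa^-$ is negative and $\kappa^-\asymp\beta$. Take $\mu\in U$ with $\kappa^-+\mu<0$, so that $\omega<\mu<|\kappa^-|$. If $\mu\ll\beta$, then $\mu$ is a substitute by (a). Otherwise $\mu>0$ and $\mu\asymp\beta$. We then choose $c>0$ with
$$\theta:=\mu+c\kappa^-\ll\beta.$$
Note that $\theta$ is a non-zero element of $\mathcal C$.

We have $\delta\ll\theta$. Otherwise, for large $n$, the element $\theta+n\gamma$ would be positive and $\asymp\delta$. The triple $(\mu+n\gamma,\ c\kappa^-,\ \delta)$ would then contradict the claim.

Three cases remain.

- If $\theta>0$, then $\theta/m(\theta)$ is a substitute by (b).
- If $\theta<0$ and $\theta+\omega<0$, take $\mu'\in U$ with $\theta+\mu'<0$. Then $\omega<\mu'<|\theta|$, so $\mu'\ll\beta$, and $\mu'$ is a substitute by (a).
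- If $\theta<0$ and $\theta+\omega>0$, take $\lambda'\in L$ with $\theta+\lambda'>0$. Then $|\theta|<\lambda'<\omega$, so $\lambda'\ll\beta$, and $\lambda'$ is a substitute by (b). ∎

## C Proof of Lemma 16

Write $\mathcal F=\langle A,B,O',\varrho'\rangle$ and $\mathrm{val}:=\mathrm{val}_{\mathcal F}$. For $\ell\in\mathbb R^{O'}$, let $A(\ell)$ and $B(\ell)$ be the sets of actions used by some optimal mixed action in the matrix game given by $\ell$. Grouping the vectors $\ell$ according to $(A(\ell),B(\ell))$ partitions $\mathbb R^{O'}$ into finitely many semialgebraic cells. Fix a cell $\Omega$, with action sets $A'$ and $B'$.

Let $\ell_1,\ell_2\in\Omega$. Let $x$ be optimal for Player A in $\ell_1$, and let $y$ be optimal for Player B in $\ell_2$. Their supports lie in $A'$ and $B'$. By complementary slackness, every $b\in B'$ is a best reply to $x$ in $\ell_1$, and every $a\in A'$ is a best reply to $y$ in $\ell_2$. Hence
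$$\ell_1(\varrho'(x,y))=\mathrm{val}(\ell_1)\qquad\text{and}\qquad\ell_2(\varrho'(x,y))=\mathrm{val}(\ell_2).\tag{4}$$

Fix $\ell\in\Omega$ and a direction $\ell'$. For each $\varepsilon\ne0$ with $\ell+\varepsilon\ell'\in\Omega$, let
$$s(\varepsilon):=\frac{\mathrm{val}(\ell+\varepsilon\ell')-\mathrm{val}(\ell)}{\varepsilon}.$$
Let $c\in\mathbb R$. We apply richness and Lemma 11 to the pair $(\ell-\mathrm{val}(\ell),\ \ell'-c)$. There are two cases.

- Some $x$ makes the pair $\ge_{\rm lex}(0,0)$ against every $b$. Then $x$ is optimal in $\ell$. For $b\in B'$ the first coordinate is zero, so $\ell'(\varrho'(x,b))\ge c$. Taking $y$ optimal in $\ell+\varepsilon\ell'$, equation (4) gives $s(\varepsilon)=\ell'(\varrho'(x,y))\ge c$, for every $\varepsilon$.
- Some $y$ makes the pair $\le_{\rm lex}(0,0)$ against every $a$. Symmetrically, $s(\varepsilon)\le c$ for every $\varepsilon$.

As $c$ is arbitrary, $s$ is constant. So $\mathrm{val}$ is affine on the intersection of $\Omega$ with any line.

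Suppose that $\Omega$ contains an open ball. Then $\mathrm{val}$ agrees with an affine function on this ball. Using the lines through the center of the ball, it agrees with the same function on all of $\Omega$. Since $\mathrm{val}$ is monotone, is positively homogeneous and commutes with adding constants, this function is $\ell\mapsto\ell(z)$ for some $z\in\mathcal D(O')$.

The cells are semialgebraic, so the closures of their interiors cover $\mathbb R^{O'}$. The continuous function $\mathrm{val}$ is therefore piecewise linear, with finitely many pieces of the form $\ell\mapsto\ell(z)$. By [18], a continuous piecewise linear function on $\mathbb R^n$ is a maximum of minima of its pieces. ∎

## D Proofs from Section 6

### D.1 Two facts on mean-payoff games

Let $p_s(a,b)\in\mathcal D(Q)$ be the law of the next state, and let $v$ be the value. For $\lambda\in(0,1)$ and $w\in\mathbb R^Q$, let $\Phi_\lambda(w)(s)$ be the value of the matrix game
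$$\lambda\,r_s(a,b)+(1-\lambda)\,w(p_s(a,b)).$$
The operator $\Phi_\lambda$ is a monotone contraction [19], and its fixed point $v_\lambda$ tends to $v$ as $\lambda\to0$ [1, 17]. This gives the first fact.

**(S)** Suppose that, along a sequence $\lambda\to0$, we have $w_\lambda\to w$ and $w_\lambda\le\Phi_\lambda(w_\lambda)+\lambda\varepsilon_\lambda$ for some reals $\varepsilon_\lambda\to0$. Then $w\le v$.

Indeed, $w_\lambda-\varepsilon_\lambda\le\Phi_\lambda(w_\lambda-\varepsilon_\lambda)$, and so $w_\lambda-\varepsilon_\lambda\le v_\lambda$.

Next, fix a root $q$. Consider a finite Markov chain run from a state $s$ until it hits $q$. We attach three numbers to it:

- $e$, the probability of never hitting $q$;
- $g$, the expectation of the mean payoff times the indicator of that event;
- if $e=0$, the expected total reward $\rho$ earned before hitting $q$.

For $s=q$, all three are $0$. The renewal-reward theorem gives the second fact.

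**(R)** Suppose that $q$ earns a reward with mean $r$ and then starts the $i$-th such chain with probability $\pi_i$. If $\sum_i\pi_ie_i>0$, the mean payoff from $q$ is $\sum_i\pi_ig_i\big/\sum_i\pi_ie_i$. Otherwise it is $r+\sum_i\pi_i\rho_i$ divided by the expected return time.

### D.2 Proof of Theorem 20

We argue by induction on the number of states where Player A has at least two actions. If there are none, there is nothing to prove. Otherwise let $q$ be such a state. Adding a constant to all rewards preserves A-safety, so we assume that $v(q)=0$. A rewarded game form in which Player A has one action is A-safe. The induction hypothesis thus applies to every game obtained by putting such a game form at $q$.

Fix a sequence $\lambda\to0$ along which
$$d_\lambda(s):=\frac{v_\lambda(s)-v_\lambda(q)}{\lambda}$$
has a limit $d(s)\in[-\infty,+\infty]$ for every state $s$. Call a positional strategy of Player A *$c$-good at $s$* if, against every pure positional strategy, the chain run from $s$ satisfies $g\ge v(s)$, and satisfies $\rho\ge c$ whenever $e=0$.

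**Step 1: some strategy $\sigma_0$ is $c_0$-good at every state, for some real $c_0$.** Make $q$ absorbing with reward $0$. In this game, the vector $v_\lambda-|v_\lambda(q)|$ satisfies (S) with $\varepsilon_\lambda=0$. So the value is at least $v$. By induction, Player A has a positional optimal strategy $\sigma_0$, and it ensures $g\ge v(s)$ from every $s$. Let $c_0$ be the least of the finitely many values of $\rho$ that arise.

**Step 2: if $v(s)=0$ and $c\le d(s)$ is real, some strategy is $c$-good at $s$.** This is clear for $s=q$, since $d(q)=0$. Otherwise, replace $q$ by a trivial state that earns $-c$ and moves to $s$. In this game, $v_\lambda$ satisfies the fixed-point equation at all states other than $q$. At $q$,
$$\Phi_\lambda(v_\lambda)(q)-v_\lambda(q)=\lambda\big(-c-v_\lambda(q)+(1-\lambda)d_\lambda(s)\big),$$
and the bracket has a non-negative lower limit. By (S), the value at $q$ is at least $0$. By induction, Player A has a positional optimal strategy. By (R), it is $c$-good at $s$.

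**Step 3: the test.** Let $Z:=\{s\mid v(s)=0,\ d(s)<+\infty\}$. For $s\in Z$, let $c_s:=d(s)$ if $d(s)$ is finite, and $c_s:=c_0$ if $d(s)=-\infty$. In both cases $c_s\ge d(s)$, and some strategy $\sigma_s$ is $c_s$-good at $s$.

Build a game with the state $q$ and a trivial copy $\bar s$ of every state $s$. The state $q$ keeps its rewarded game form, and its transitions to $s$ are redirected to $\bar s$. If $s\in Z$, then $\bar s$ earns $c_s$ and returns to $q$. Otherwise $\bar s$ is absorbing with reward $v(s)$.

Set $w_\lambda(q):=v_\lambda(q)$ and $w_\lambda(\bar s):=v_\lambda(s)$. In the new game, $\Phi_\lambda(w_\lambda)-w_\lambda$ equals:

- $0$ at $q$;
- $\lambda\big(c_s-v_\lambda(q)-d_\lambda(s)\big)$ at $\bar s$, if $s\in Z$;
- $\lambda\big(v(s)-v_\lambda(s)\big)$ at $\bar s$, otherwise.

By (S), the value at $q$ is at least $0$. By A-safety, some mixed action $x$ guarantees $0$ from $q$. Write $\pi_b:=p_q(x,b)$. By (R), for every $b$,
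$$\sum_s\pi_b(s)v(s)\ge0,\qquad\text{and}\qquad r_q(x,b)+\sum_s\pi_b(s)c_s\ge0\ \text{ if }\pi_b(Z)=1.\tag{5}$$

For the states $s\notin Z$ with $v(s)=0$, Step 2 provides $c$-good strategies for all real $c$. For these states, choose $c_s$ so large that the second inequality of (5) holds whenever $\pi_b$ is supported on $\{v=0\}$. Let $\sigma_s$ be $c_s$-good at $s$. For the states with $v(s)\ne0$, let $\sigma_s:=\sigma_0$.

**Step 4: back to the game.** Fix the mixed action $x$ at $q$. Let Player A follow $\sigma_0$ until the first visit to $q$. Whenever the play moves from $q$ to $s$, she follows $\sigma_s$ until the next visit. By Lemma 7, a best response of Player B plays a fixed $b$ at $q$ and is pure and positional in each mode. Let $e_s,g_s,\rho_s$ be the resulting numbers. We have $g_s\ge v(s)$ for all $s$.

If $\sum_s\pi_b(s)e_s>0$, the payoff from $q$ is non-negative by (R) and (5). Otherwise $g_s=0$, and hence $v(s)\le0$, on the support of $\pi_b$. By (5), $v$ then vanishes on this support. So
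$$r_q(x,b)+\sum_s\pi_b(s)\rho_s\ \ge\ r_q(x,b)+\sum_s\pi_b(s)c_s\ \ge\ 0,$$
and the payoff from $q$ is again non-negative. From any other state $s$, the payoff is therefore at least $v(s)$, by the choice of $\sigma_0$.

The game with $x$ fixed at $q$ thus has value at least $v$. By induction, Player A has a positional optimal strategy in it. Completed with $x$, this strategy guarantees $v$ in the original game, by Lemma 7. ∎

### D.3 Proof of Proposition 23

**Test arenas.** Let $q$ carry $\mathcal F$, and let $h(z)$ be the mean payoff from $q$ when the outcome distribution is constantly $z$. For $\alpha\in[0,1]$, set
$$f_1(\alpha):=h(\alpha o_1+(1-\alpha)o_2),\qquad f_2(\alpha):=h(\alpha o_2+(1-\alpha)o_3).$$
The table is symmetric. So playing the first action with probability $\alpha$ guarantees $\min(f_1(\alpha),f_2(\alpha))$ for Player A, and $\max(f_1(\alpha),f_2(\alpha))$ for Player B. Let $w^-:=\sup\min(f_1,f_2)$ and $w^+:=\inf\max(f_1,f_2)$. It suffices to prove that $w^+\le w^-$.

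By (R), each $f_i$ is monotone and continuous on $(0,1)$. It can be discontinuous at an endpoint only if the outcome at that endpoint returns to $q$ almost surely and the other outcome does not.

If $h(o_2)$ lies between $h(o_1)$ and $h(o_3)$, there is a pure saddle point. Otherwise, exchanging the players if necessary, assume that $h(o_2)$ is smaller than both. If $f_1=f_2$ at some point, we are done. If not, $f_1-f_2$ has constant sign on $(0,1)$. Exchanging $o_1$ with $o_3$ and $\alpha$ with $1-\alpha$ if necessary, assume that $f_1>f_2$ there. Then
$$w^-\ge f_2(0^+)\ge h(o_2)\qquad\text{and}\qquad w^+\le\min\big(h(o_3),\,f_1(0^+)\big).$$
If $o_2$ returns almost surely, then $f_2(0^+)=h(o_3)$. If it does not, then $f_1(0^+)=h(o_2)$. In both cases $w^+\le w^-$.

**The game of Figure 1.** From $q^+$, all rewards are $+1$ until the play reaches $q^-$. So $v(q^+)\ge v(q^-)$. By playing the right column with a small probability $\eta>0$, Player B reaches $q^-$ with probability at least $1-\eta$. So $v(q^+)=v(q^-)$. The symmetry of the game gives $v(q^+)=-v(q^-)$, and both values are therefore $0$.

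Fix a positional strategy of Player A. At $q^+$, Player B plays the right column if she plays the top row surely, and the left column otherwise. The play then moves to $q^-$ almost surely. At $q^-$, he plays the left column if she plays the top row surely, and the right column otherwise. The play then either stays at $q^-$ forever or reaches $\bot$ almost surely, so the payoff is $-1$. By symmetry, every positional strategy of Player B concedes $+1$. ∎
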